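\documentclass[aps,pre,reprint,longbibliography]{revtex4-1}
\usepackage{times,amsmath,amssymb,hyperref}
\def\rd{{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Thermodynamics of Event Counting in Finite Time:\\
An Equation of State Uniform in the Transition Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the limit of long time $t$, the entropy of the occupation times $\ell_i$ of a $K$-state Markov process obeys an equation of state $\eta=\lambda(\mu)$. Here $\eta$ and $\mu_i$ are conjugate to $t$ and $\ell_i$, and $\lambda$ is the principal eigenvalue of a tilted generator. We prove that the exact entropy obeys this equation at every finite time, up to an error that does not depend on the transition rates: $-K(K-1)/t\le\lambda(\mu)-\eta\le1/\min_i\ell_i$. Each exact $\mu_i$ is within $K/\ell_i$ of its macroscopic value, and $K$ cannot be replaced by any number below $K-1$. Given the occupation times, the mean number of jumps along each edge is within $K$ of its large-deviation value. No detailed balance, spectral gap or special initial distribution is needed. The proof rests on an exact representation, by self-avoiding paths, of the response of a conditioned Poisson flow to a unit source. We also obtain the sub-extensive entropy and Hill's subdivision potential with an error uniform in the rates, and show that $\lambda(\mu)-\eta\sim(K-1)/(2t)$ for every irreducible process.
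\end{abstract}

\maketitle

\section{Introduction}

Several recent works \cite{lu-qian,cyq,qian22} have derived the formal structure of thermodynamics from the large deviations of repeated measurements. Qian \cite{qian} extended this program to events counted in time. For a Markov process with generator $Q$, let $\ell_i$ be the time spent in state $i$ up to time $t$. The extensive part of the entropy of $\ell$, which is minus the Donsker-Varadhan functional \cite{dv}, is homogeneous of degree one. The variables $\eta$ and $\mu_i$ conjugate to $t$ and $\ell_i$ are therefore tied by an equation of state (EoS),
\begin{equation}
\label{eos}
 \eta=\lambda(\mu),
\end{equation}
where $\lambda(\mu)$ is the principal eigenvalue of $Q+\diag\mu$. This is a Hamilton-Jacobi equation for the entropy, valid as $t\to\infty$. Its finite-time form, in the sense of Hill's thermodynamics of small systems \cite{hill}, was worked out in \cite{qian} for the Poisson process only. The Markov case was left open, with the expectation that the correction is of order one and is governed by the second eigenvalue.

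Two kinds of finite-time results are available. The first consists of exact formulas, as sums over spanning trees and flows \cite{whittle,mrt,hkst,cvc} or as contour integrals \cite{bhk}. From the latter, Brydges, van der Hofstad and K\"onig obtained an upper bound on the density of $\ell$ with a rate-dependent prefactor (Proposition 3.1 of \cite{bhk}). The second consists of sharp asymptotics, by spectral \cite{miller,km} or combinatorial \cite{polettini} methods; local laws for rarely switching chains have been treated recently in \cite{pemmasani}. An EoS concerns the \emph{derivatives} of the entropy. These are not controlled by a bound on the density, and a spectral expansion controls them only after a time that depends on the process. We know of no earlier estimate of them that holds for all times and all rates.

The present paper gives such an estimate. Let $\mu_i$ be computed from the exact entropy and $\mu_i^0$ from its extensive part. For every irreducible process with $K$ states and all $\ell_1,\dots,\ell_K>0$, we prove
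\begin{subequations}
\label{main}
\begin{gather}
 -K\le\ell_i\big(\mu_i^0-\mu_i\big)\le K-1,
\label{main-a}\\
 -\frac{K(K-1)}{t}\le\lambda(\mu)-\eta\le\frac{1}{\min_i\ell_i}.
\label{main-b}
\end{gather}
\end{subequations}
The constant $K-1$ in (\ref{main-a}) is optimal for every $K$. Eq.~(\ref{eos}) is recovered as $t\to\infty$. Since the rates do not appear in the bounds, (\ref{main}) applies equally to a metastable process observed for much less than its relaxation time.

We begin in Sec.~\ref{sec:poisson} with independent events, where the result is elementary. Sec.~\ref{sec:markov} proves (\ref{main}) and its counterpart for transition counts, in continuous and in discrete time. Sec.~\ref{sec:nano} carries out the nanothermodynamic analysis of a general Markov process. Sec.~\ref{sec:discuss} discusses the scope of the results.

\section{Independent events in finite time}
\label{sec:poisson}

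For a Poisson process with rate $r$, the exact entropy of $n$ events in time $t$ is
\begin{equation}
 \Phi(t,n)=n\log(rt)-rt-\log\Gamma(n+1).
\end{equation}
Its conjugate variables, defined by $\rd\Phi=\eta\,\rd t-\mu\,\rd n$, are $\eta=n/t-r$ and $\mu=\psi(n+1)-\log(rt)$, where $\psi=\Gamma'/\Gamma$. The macroscopic EoS is $\eta=H(\mu)$ with $H(\mu)=r(e^\mu-1)$ \cite{qian}. At finite time,
\begin{equation}
 H(\mu)-\eta=\frac{e^{\psi(n+1)}-n}{t}.
\end{equation}
The convexity of $\log\Gamma$ gives $n\le e^{\psi(n+1)}\le n+1$, and $e^{\psi(n+1)}=n+\frac12+O(1/n)$. Hence
\begin{equation}
\label{poisson}
 0\le t\,[H(\mu)-\eta]\le1,\quad
 \lim_{n\to\infty}t\,[H(\mu)-\eta]=\tfrac12 .
\end{equation}
Whatever the rate, the EoS fails by at most one event per observation period, and asymptotically by half an event. Both statements have analogues for correlated events.

\section{Correlated Markov events in finite time}
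\label{sec:markov}

Consider an irreducible Markov process on $K\ge2$ states with rates $q_{ij}$. Its \emph{edges} are the ordered pairs $e=ij$ with $i\ne j$ and $q_{ij}>0$. For a function $x$ on the edges we write
\begin{equation}
 x_i=\sum_jx_{ij},\qquad(\dv x)_i=\sum_j(x_{ij}-x_{ji}).
\end{equation}
In particular $q_i=-Q_{ii}$. The unit vector at state $i$ is $\delta_i$.

Start the process at $a$. Let $\rho_{ab}(\ell)$ be the density of the occupation times, with respect to $\rd\ell_1\cdots\rd\ell_{K-1}$, on the event that all states are visited and the state at time $t=\sum_i\ell_i$ is $b$. As $t$ varies this is a function on $(0,\infty)^K$. The exact entropy and its conjugate variables are defined by
\begin{equation}
 \Phi=\log\rho_{ab},\qquad\rd\Phi=\eta\,\rd t-\sum_i\mu_i\,\rd\ell_i .
\end{equation}
Because $t=\sum_i\ell_i$, this fixes only the differences $\mu_i-\eta=-\partial\Phi/\partial\ell_i$. That is the gauge freedom of \cite{qian}, and $\lambda(\mu)-\eta$ is invariant under it. We fix any value of $\eta$.

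\subsection{The macroscopic equation of state}

We first recall the known theory \cite{dv,qian}. With $w_{ij}=\ell_iq_{ij}$, the extensive entropy is
\begin{equation}
\label{phi0}
 \Phi_0(\ell)=J(w)-\sum_iq_i\ell_i,\quad
 J(w)=\min_{\xi>0}\sum_{ij}w_{ij}\frac{\xi_j}{\xi_i}.
\end{equation}
By irreducibility, the sum is coercive in $\log\xi$ modulo constants and has a positive definite Hessian there. The minimizer is thus unique up to a factor and smooth in $w$. It defines the macroscopic numbers of transitions,
\begin{equation}
\label{flux}
 f_{ij}=w_{ij}\frac{\xi_j}{\xi_i}=w_{ij}\frac{\partial J}{\partial w_{ij}},
 \qquad\dv f=0 .
\end{equation}
The conjugate variables of $\Phi_0$ are
\begin{equation}
\label{mu0}
 \mu_i^0=\eta+q_i-f_i/\ell_i .
\end{equation}
They satisfy $(Q+\diag\mu^0)\xi=\eta\xi$ with $\xi>0$, so $\lambda(\mu^0)=\eta$.

We shall use the variational formula \cite{dv-pnas}
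\begin{equation}
\label{var}
 \lambda(\mu)=\max_\nu\Big\{\sum_i\nu_i\mu_i+\Phi_0(\nu)\Big\},
\end{equation}
in which $\nu$ runs over probability vectors. It shows that $\lambda$ is convex. At $\mu^0$ the maximum is attained by $\nu=\ell/t$, and therefore
\begin{equation}
\label{fenchel}
 \lambda(\mu)\ge\eta+\frac1t\sum_i\ell_i(\mu_i-\mu_i^0).
\end{equation}
Inserting any positive vector $\xi'$ in (\ref{phi0}) and using (\ref{var}) also gives
\begin{equation}
\label{cw}
 \lambda(\mu)\le\max_i\big\{\mu_i+(Q\xi')_i/\xi_i'\big\}.
\end{equation}

\subsection{The exact entropy and the last-exit tree}

Let $n_e$ be the number of jumps along $e$, so that $\dv n=\delta_a-\delta_b$. The edges by which the states $i\ne b$ are left for the last time form a spanning tree $T$ directed toward $b$. Put $N=n-\one_T$. The trajectory then has $N_i+1$ sojourns in state $i$.

The following count is the one in \cite{mrt,hkst}. A jump sequence with given $n$ and $T$ determines an ordering of the $N_i$ remaining exits from each state, and by the BEST theorem \cite{best} every choice of orderings occurs exactly once. There are thus $\prod_iN_i!/\prod_eN_e!$ sequences. Each has density $e^{-\sum_iq_i\ell_i}\prod_eq_e^{n_e}$ in the holding times. The holding times at $i$ with sum $\ell_i$ fill a volume $\ell_i^{N_i}/N_i!$. Multiplying and summing,
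\begin{subequations}
\label{exact}
\begin{gather}
 \rho_{ab}(\ell)=e^{-\sum_iq_i\ell_i}\sum_TZ(z_T)\prod_{e\in T}q_e,
\\
 Z(z)=\sum_{N:\,\dv N=z}\ \prod_e\frac{w_e^{N_e}}{N_e!},
\end{gather}
\end{subequations}
where $z_T=\delta_a-\delta_b-\dv\one_T$ and the $N_e$ are nonnegative integers. By irreducibility, $Z(z)>0$ for every integer vector $z$ with zero sum.

Thus, given $\ell$ and $T$, the $N_e$ are independent Poisson variables conditioned on their divergence. For divergence $z$ their means are
\begin{equation}
\label{mean}
 m_{ij}(z)=w_{ij}\frac{\partial\log Z(z)}{\partial w_{ij}}
 =w_{ij}\frac{Z(z-\delta_i+\delta_j)}{Z(z)}.
\end{equation}
Let $\langle\cdots\rangle$ be the average over $T$ given $\ell$. Eq.~(\ref{exact}) yields
\begin{subequations}
\label{mix}
\begin{gather}
 \E[n\,|\,\ell]=\big\langle m(z_T)+\one_T\big\rangle,
\\
 \mu_i=\langle\mu_i^T\rangle,\qquad\mu_i^T=\eta+q_i-m_i(z_T)/\ell_i .
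\end{gather}
\end{subequations}
In view of (\ref{mu0}), our task is to compare $m(z_T)$ with $f$.

\subsection{Response to a unit source}
\label{sec:response}

A \emph{path} below may traverse an edge in either direction. We identify a self-avoiding path $\gamma$ with the function equal to $+1$ on the edges it traverses forward, $-1$ on those it traverses backward, and $0$ elsewhere.

Fix states $x\ne y$. Take two independent conditioned Poisson flows, $N'$ with divergence $z+\delta_x-\delta_y$ and $N$ with divergence $z$, and condition on their sum $M$. We use the two-replica loop representation and path reversal developed for the XY model by van Engelenburg and Lis \cite{vel} (see also \cite{bu}), together with loop erasure \cite{lawler}. The weights here need not be symmetric, because they are constant once $M$ is given.

\emph{Orientations.} Given $M$, the probability of an admissible $N'$ is proportional to $\prod_e\binom{M_e}{N'_e}$. Replace each edge $e$ by $M_e$ labeled copies. Direct a uniformly chosen set of $N'_e$ copies along $e$, and the other $N_e$ copies against it. The result is uniformly distributed over the orientations of this multigraph whose out-degree minus in-degree is $\delta_x-\delta_y$. Its net flow along $e$ is $N'_e-N_e$.

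\emph{Trails.} Add one auxiliary edge from $y$ to $x$. Every vertex now has equally many incoming and outgoing edges, and this number, half its degree, is the same for all orientations. At each vertex choose a uniform matching of the incoming edges with the outgoing ones. The number of choices does not depend on the orientation, so the pair (orientation, matchings) is uniform. Follow the matchings and delete the auxiliary edge. This identifies such pairs with the partitions of the labeled copies into one directed trail from $x$ to $y$ and a set of directed closed trails.

\emph{Reversal.} Put $x_0=x$, and let $L_0$ be the part of the open trail up to its last visit to $x_0$. The next step leads to a vertex $x_1$. Let $L_1$ be the part from there to the last visit to $x_1$, and continue until $x_k=y$. The steps joining $x_0,x_1,\dots,x_k$ form a self-avoiding path $\gamma$. Now reverse every $L_j$ and every closed trail. A reversed $L_j$ has the same end point and visits the same vertices, so the new open trail is cut at the same places and has the same $\gamma$. The operation is therefore an involution, and it preserves the uniform distribution.

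The net flows of a configuration and of its image add up to $2\gamma$. Hence $\E[N'-N\,|\,M]=\E[\gamma\,|\,M]$. Averaging over $M$ proves the following.
\begin{quote}
{\bf Lemma 1.} {\em For any positive weights on a strongly connected directed graph, any integer $z$ with zero sum, and any $x\ne y$, there is a random self-avoiding path $\gamma$ from $x$ to $y$ such that}
\begin{equation}
\label{ripple}
 m(z+\delta_x-\delta_y)-m(z)=\E[\gamma].
\end{equation}
\end{quote}

\subsection{A finite-time analogue of the eigenvector}
\label{sec:vector}

The exact mean $m(z)$ does not in general have the product form (\ref{flux}), but Lemma 1 shows that it is close to a flow that does. Fix a root $o$ and define
\begin{equation}
\label{xiprime}
 \xi_i'=Z(z+\delta_i-\delta_o),\qquad f_{ij}'=w_{ij}\frac{\xi_j'}{\xi_i'}.
\end{equation}
By (\ref{mean}), $f'_{ij}=m_{ij}(z+\delta_i-\delta_o)$. For $i\ne o$, Lemma 1 expresses $f'_{ij}-m_{ij}(z)$ as the mean of $\gamma_{ij}$ for a self-avoiding path from $i$ to $o$. Such a path never enters $i$ and leaves it once. It can use an edge $ij$ only forward, as its first step. Therefore
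\begin{equation}
\label{theta}
 f'=m(z)+\theta,\quad\theta_{ij}\ge0,\quad\theta_i\le1,\quad\theta_o=0 .
\end{equation}
It follows that
\begin{equation}
\label{divtheta}
 \dv\theta=\sum_{k\ne o}(\delta_k-\sigma_k),
\end{equation}
where each $\sigma_k=(1-\theta_k)\delta_k+\sum_j\theta_{kj}\delta_j$ is a probability vector.

It remains to compare two flows of product form, $f$ and $f'$, with the same weights $w$. The argument is a standard one for convex network flows \cite{gv}. Put $g=f'-f$ and $u_i=\xi_i'/\xi_i$, so that $g_{ij}$ has the sign of $u_j-u_i$. For a level set $S=\{k:u_k\le h\}$, $g$ is positive on the edges leaving $S$ and negative on those entering it. Hence
\begin{equation}
\label{cut}
 \sum_{e\text{ between }S\text{ and }S^c}|g_e|=\sum_{k\in S}(\dv g)_k .
\end{equation}
The edges $ij$ out of a given $i$ with $g_{ij}>0$ all cross the cut at $h=u_i$. Those with $g_{ij}<0$ all cross the cut at $h$ just below $u_i$. Consequently,
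\begin{equation}
\label{compare}
 |g_{ij}|,\ |g_i|\ \le\ \max_S\sum_{k\in S}(\dv g)_k .
\end{equation}

\subsection{The equation of state at finite time}

Fix a last-exit tree $T$, and let $T(k)$ be the successor of $k\ne b$ in it. Apply Sec.~\ref{sec:vector} with $z=z_T$ and $o=b$. Since $\dv f=0$ and $\dv\one_T=\sum_{k\ne b}(\delta_k-\delta_{T(k)})$, Eqs.~(\ref{theta}) and (\ref{divtheta}) give
\begin{equation}
 \dv g=\delta_a-\delta_b+\sum_{k\ne b}\big(\delta_{T(k)}-\sigma_k\big).
\end{equation}
At least one $T(k)$ equals $b$ and cancels the term $-\delta_b$. What is left is a sum of $K-1$ unit vectors minus a nonnegative vector. The right side of (\ref{compare}) is thus at most $K-1$. From $m(z_T)-f=g-\theta$ we obtain
\begin{subequations}
\label{pertree}
\begin{gather}
 -K\le m_i(z_T)-f_i\le K-1,
\\
 \big|m_e(z_T)+\one_T(e)-f_e\big|\le K .
\end{gather}
\end{subequations}
By (\ref{mu0}) and (\ref{mix}b), the average of (\ref{pertree}a) over $T$ is (\ref{main-a}). Inserting the upper bound of (\ref{main-a}) in (\ref{fenchel}) gives the lower bound of (\ref{main-b}).

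For the upper bound of (\ref{main-b}) we test with the vector $\xi'$ of (\ref{xiprime}):
\begin{equation}
 \mu_i^T+\frac{(Q\xi')_i}{\xi_i'}
 =\eta+\frac{f_i'-m_i(z_T)}{\ell_i}=\eta+\frac{\theta_i}{\ell_i}.
\end{equation}
By (\ref{cw}), $\lambda(\mu^T)\le\eta+1/\min_i\ell_i$. Convexity gives $\lambda(\mu)\le\langle\lambda(\mu^T)\rangle$, as required.

If the initial state is random or the final state is not recorded, the density is a nonnegative combination of the $\rho_{ab}$. Then (\ref{mix}) holds with an average over $(a,b,T)$, and the proof is unchanged. We have shown:
\begin{quote}
{\bf Theorem 1.} {\em For every irreducible Markov process on $K\ge2$ states, every initial distribution and every $\ell\in(0,\infty)^K$, with or without a prescribed final state, the exact conjugate variables satisfy (\ref{main-a}) and (\ref{main-b}). Moreover, for every edge $e$,}
\begin{equation}
\label{counts}
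 \big|\,\E[n_e\,|\,\ell]-f_e\big|\le K .
\end{equation}
\end{quote}

Integrating (\ref{main-a}) in the variables $\log\ell_i$ bounds the sub-extensive entropy $\Phi_1=\Phi-\Phi_0$:
\begin{equation}
 |\Phi_1(\ell)-\Phi_1(\ell')|\le K\sum_i\big|\log(\ell_i/\ell_i')\big| .
\end{equation}
The rate function thus gives the relative likelihood of any two histograms, at any times, up to a factor that is polynomial in the ratios $\ell_i/\ell'_i$ and free of the rates.

\subsection{Detailed balance and the optimal constant}

If $\pi_iq_{ij}=\pi_jq_{ji}$, then $\xi_i=\sqrt{\ell_i/\pi_i}$, and $\lambda(\mu)$ is the top eigenvalue of the symmetric matrix $\sqrt{\pi_i}\,Q_{ij}/\sqrt{\pi_j}+\mu_i\delta_{ij}$ of \cite{qian}. Eq.~(\ref{counts}) becomes explicit:
\begin{equation}
 \Big|\,\E[n_{ij}\,|\,\ell]-\sqrt{q_{ij}q_{ji}\ell_i\ell_j}\,\Big|\le K .
\end{equation}

The constant $K-1$ in (\ref{main-a}) is already reached in this class. Take a star with center $1$ and leaves $2,\dots,K$, and let $a=b=1$. There is only one tree, and $f_j=f_{j1}=f_{1j}$ for each leaf $j$. By (\ref{exact}) the numbers of excursions to the leaves are conditionally independent, with weights proportional to $f_j^{2n}/[n!(n-1)!]$ for $n\ge1$. In terms of modified Bessel functions,
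\begin{equation}
 \ell_1(\mu_1^0-\mu_1)=\sum_{j=2}^Kf_j\left[\frac{I_0(2f_j)}{I_1(2f_j)}-1\right].
\end{equation}
This tends to $K-1$ as $t\to0$. It tends to $(K-1)/4$ as $t\to\infty$ at fixed $\ell/t$, so the linear growth in $K$ persists at long times.

\subsection{Fluctuations of the transition counts}

Eq.~(\ref{counts}) holds for all rates, so it can be integrated over them. Fix $a$ and $b$, and let $s$ be a real function on the edges. Tilting the conditional law of $n$ by $e^{\alpha s\cdot n}$ replaces $w_e$ by $w_ee^{\alpha s_e}$. By (\ref{flux}) and (\ref{counts}), the $\alpha$-derivatives of $\log\E[e^{\alpha s\cdot n}|\ell]$ and of $J(we^{\alpha s})$ differ by at most $K\sum_e|s_e|$. Integration over $0\le\alpha\le1$ gives
\begin{equation}
\label{cgf}
 \Big|\log\E\big[e^{s\cdot n}\big|\,\ell\big]-J(we^s)+J(w)\Big|\le K\sum_e|s_e| .
\end{equation}
Using the untilted $\xi$ in (\ref{phi0}) shows that $J(we^s)-J(w)\le\sum_ef_e(e^{s_e}-1)$. The Chernoff bound for a Poisson variable then yields, for $x>0$,
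\begin{equation}
\label{tail}
 \Pr\big\{|n_e-f_e|\ge K+x\,\big|\,\ell\big\}
 \le2\exp\left[-\frac{x^2}{2(f_e+x/3)}\right].
\end{equation}
Both bounds survive mixing over $a$ and $b$. They are a non-asymptotic form, for transition counts, of the principle that a conditioned Markov process behaves like its tilted version \cite{ccc,ct}.

\subsection{Observed transitions and discrete time}
\label{sec:general}

The argument of Secs.~\ref{sec:response} and \ref{sec:vector} applies to any network. Appendix~\ref{app:network} derives the following from it.
\begin{quote}
{\bf Theorem 2.} {\em Let a directed graph without loops have $V$ vertices and weights $w_e>0$. Let $A$ be a set of edges, with at most one leaving each vertex and none leaving some vertex $o$. Let $N_e$ be independent Poisson variables with means $w_e$, conditioned on an event $\dv(N+\one_A)=z$ of positive probability. Let $f$ minimize $\sum_ef_e[\log(f_e/w_e)-1]$ over $f\ge0$ with $\dv f=z$. Then $|\E N_e+\one_A(e)-f_e|\le V$ for every edge $e$.}
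\end{quote}

Suppose first that, besides $\ell$, $a$ and $b$, the counts $n_e$ on a set $F$ of edges are observed. Given $T$, the remaining counts fit Theorem 2 with $A=T\setminus F$ and $o=b$, and $z$ does not depend on $T$. The conditional mean of every hidden count is therefore within $K$ of the minimizer of the level 2.5 rate function \cite{maes,barato}, taken under the observed values and $\dv f=\delta_a-\delta_b$.

Next take a discrete-time chain with transition matrix $p_{ij}$. Condition on $a$, $b$ and the number of visits to each state, all positive. This fixes the numbers of departures $\alpha_i$ and of arrivals $\beta_j$. In the BEST count the factor $\prod_iN_i!$ is now constant. Given $T$, the flow $n-\one_T$ is thus a conditioned Poisson flow on a bipartite graph with $K$ departure vertices, $K$ arrival vertices and weights $p_{ij}$. Theorem 2 gives
\begin{equation}
 \big|\,\E[n_{ij}\,|\,\text{visits},a,b]-f_{ij}\big|\le2K,
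\end{equation}
where $f$ is the Schr\"odinger bridge of $p$ with margins $\alpha$ and $\beta$. For $a=b$, the matrix $f_{ij}/\alpha_i$ is, up to time reversal, the conjugate Markov chain of \cite{cyq,qian}.

With $A$ empty and a bipartite graph, Theorem 2 concerns Poisson contingency tables. Duan, Lyu and Powell \cite{dlp} compare such tables with independent Poisson entries, and prove convergence to the Schr\"odinger bridge as the dimensions grow and the log-weights stay bounded. Theorem 2 complements their results with an entrywise bound on the mean that needs no condition on the weights.

\section{Nanothermodynamics of Markov processes}
\label{sec:nano}

Theorem 1 bounds the derivatives of $\Phi_1$ in every regime. We now evaluate $\Phi_1$ when the data contain many transitions across every cut. The relevant parameter is
\begin{equation}
 \kappa=\min_S\sum_{i\in S,\,j\notin S}f_{ij},
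\end{equation}
the minimum being over nonempty proper sets of states.

\subsection{The sub-extensive entropy}

Fix $a$ and $b$. If $\dv n=\delta_a-\delta_b$, then $\prod_ew_e^{n_e}=(\xi_a/\xi_b)\prod_ef_e^{n_e}$. Eq.~(\ref{exact}) can therefore be written as
\begin{equation}
\label{phi1exact}
 e^{\Phi_1}=\frac{\xi_a/\xi_b}{\prod_{i\ne b}\ell_i}\sum_Tp_1(z_T)\prod_{e\in T}f_e .
\end{equation}
Here $p_s(z)$ is the probability that independent Poisson variables with means $sf_e$ have divergence $z$.

Put $c_{ij}=f_{ij}+f_{ji}$. For weights $x$, let $\tau(x)$ be the sum of $\prod_{e\in T}x_e$ over all spanning trees directed toward $b$. Appendix~\ref{app:llt} shows that for every $T$, once $\kappa$ exceeds a constant depending only on $K$,
\begin{subequations}
\label{llt}
\begin{gather}
 p_1(z_T)=\frac{1+O_K(1/\kappa)}{\sqrt{(2\pi)^{K-1}\tau(c)}},
\\
 \partial_s\log p_s(z_T)\big|_{s=1}=-\frac{K-1}{2}+O_K(1/\kappa).
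\end{gather}
\end{subequations}
The constant implied by $O_K$ also depends only on $K$. Under $\ell\to s\ell$, the vector $\xi$ and the ratios $\prod_{e\in T}f_e/\prod_{i\ne b}\ell_i$ do not change, while $p_1$ becomes $p_s$. Substituting (\ref{llt}) in (\ref{phi1exact}) thus gives:
\begin{quote}
{\bf Theorem 3.} {\em There is a constant $C_K$ such that, for every irreducible $Q$, all $a,b$, and every $\ell$ with $\kappa\ge C_K$,}
\begin{subequations}
\label{stirling}
\begin{gather}
 e^{\Phi_1}=\frac{(\xi_a/\xi_b)\,\tau(f)\,[1+O_K(1/\kappa)]}
 {\sqrt{(2\pi)^{K-1}\tau(c)}\ \prod_{i\ne b}\ell_i},
\\
 \sum_i\ell_i\frac{\partial\Phi_1}{\partial\ell_i}=-\frac{K-1}{2}+O_K(1/\kappa).
\end{gather}
\end{subequations}
\end{quote}
Prefactors of this Gaussian and spanning-tree type are familiar from long-time asymptotics \cite{miller,polettini,mrt}. The contribution of Theorem 3 is the two-sided error bound, uniform in $Q$ and $\ell$.

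At fixed $Q$ and $\nu=\ell/t$, Eq.~(\ref{stirling}a) reads
\begin{equation}
 \Phi_1=-\frac{K-1}{2}\log t+\text{const}+O(1/t).
\end{equation}
The order-one correction anticipated in \cite{qian} is that of the logarithm of the generating function. For the entropy itself the leading correction is logarithmic, with a coefficient fixed by the number of states.

\subsection{Subdivision potential and equipartition}

Hill's subdivision potential is the full Legendre transform $\Psi=\Phi-\eta t+\sum_i\mu_i\ell_i$. It satisfies the Hill-Gibbs-Duhem equation $\rd\Psi=-t\,\rd\eta+\sum_i\ell_i\,\rd\mu_i$. The homogeneous part $\Phi_0$ cancels in $\Psi$, so (\ref{stirling}b) gives
\begin{equation}
 \Psi=\Phi_1+\frac{K-1}{2}+O_K(1/\kappa),
\end{equation}
with $\Phi_1$ explicit from (\ref{stirling}a).

Finally, fix $Q$ and $\nu$ and let $t\to\infty$, so that $\kappa$ is proportional to $t$. The principal eigenvalue is simple, hence smooth in $\mu$. Since (\ref{fenchel}) is an equality at $\mu^0$, the gradient of $\lambda$ there is $\nu$. By Theorem 1, $\mu_i-\mu_i^0=-\partial\Phi_1/\partial\ell_i=O(1/t)$. Taylor's formula and (\ref{stirling}b) then give
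\begin{equation}
\label{equi}
 \lambda(\mu)-\eta=\frac{K-1}{2t}+O(t^{-2}),
\end{equation}
where the remainder may depend on $Q$ and $\nu$. This extends the limit in (\ref{poisson}), and it shows that the order $1/t$ in (\ref{main-b}) is attained by every process.
\begin{quote}
{\em Each independent occupation time adds $1/(2t)$ to the difference between the Hamiltonian and the variable conjugate to time, whatever the dynamics.}
\end{quote}

\section{Discussion}
\label{sec:discuss}

{\bf\em The absence of the spectral gap.}
A trajectory with all $\ell_i>0$ has already passed through every bottleneck that it needs in order to visit all states. This may be very improbable, and $\Phi_1$ admits no bound independent of the rates. Theorem 1 says that this cost varies only polynomially with $\ell$, so it hardly affects the conjugate variables. The difference between $\Phi$ and its derivatives is visible as $t\to0$. For $a\ne b$, Eq.~(\ref{exact}) then reduces to a weighted count of the Hamiltonian paths from $a$ to $b$, which is $\#$P-hard to evaluate \cite{valiant}. The conjugate variables are nevertheless given, to within $K/\ell_i$, by the convex problem (\ref{phi0}).

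{\bf\em Unvisited states.}
The proofs never use the fact that the rows of $Q$ sum to zero. They apply to a process on a larger, possibly countable, state space, on the event that the set of visited states is a given finite set whose induced graph is strongly connected. Then $K$ is the number of visited states, $q_i$ includes the rate of leaving the set, and $\lambda$ belongs to the restricted matrix.

{\bf\em What remains open.}
The best constant in a bound on $\ell_i|\mu_i-\mu_i^0|$ lies between $K-1$ and $K$. We do not know whether the factor $K(K-1)$ in (\ref{main-b}) can be reduced to order $K$, and we have not estimated the growth of $C_K$. The bounds are informative when the counts are large compared with $K$, so they do not pass to a diffusion limit. They also require all the occupation times to be observed. An analogue for a single current or another coarse observable would need a different argument.

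\appendix

\section{General networks}
\label{app:network}

We prove Theorem 2. Suppose first that the graph is strongly connected. The function $\sum_{ij}w_{ij}e^{v_j-v_i}+z\cdot v$ is then coercive modulo constants. At its minimum, $f_{ij}=w_{ij}e^{v_j-v_i}$ has divergence $z$. This flow satisfies the Lagrange conditions of the strictly convex problem in Theorem 2, so it is the minimizer.

Apply Sec.~\ref{sec:vector} with divergence $z-\dv\one_A$ and root $o$. Let $A(k)$ be the end point of the edge of $A$ leaving $k$, and put $A(k)=k$ if there is none. By (\ref{theta}) and (\ref{divtheta}),
\begin{equation}
 \dv g=\dv\theta-\dv\one_A=\sum_{k\ne o}\big(\delta_{A(k)}-\sigma_k\big).
\end{equation}
Eq.~(\ref{compare}) gives $|g_e|\le V-1$. The claim follows because $\E N+\one_A-f=g+\one_A-\theta$ and $|\one_A(e)-\theta_e|\le1$.

For a general graph, add every missing edge with weight $\epsilon\in(0,1]$ and let $\epsilon\to0$. The conditional means converge, since $Z$ is entire in the weights and positive at $\epsilon=0$. The objective at the minimizer $f^\epsilon$ is at most the original minimum, because $f$ remains feasible. It is also bounded below by the coercive objective for $\epsilon=1$ plus $\log(1/\epsilon)$ times the total flow on the new edges. Hence $f^\epsilon$ stays bounded, and its flow on the new edges tends to zero. Every limit point is feasible and optimal for the original problem, and so equals $f$. The bound passes to the limit.

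\section{A uniform local limit estimate}
\label{app:llt}

We prove (\ref{llt}). Below, $\kappa\ge1$, $z=z_T$ satisfies $\sum_i|z_i|\le2K$, and $C$ denotes constants depending only on $K$. With $\omega_b=0$ and $x_{ij}=\omega_i-\omega_j$, Fourier inversion gives
\begin{equation}
\label{fourier}
 p_s(z)=\int\exp\Big[s\sum_ef_e(e^{{\rm i}x_e}-1)-{\rm i}z\cdot\omega\Big]
 \frac{\rd^{K-1}\omega}{(2\pi)^{K-1}},
\end{equation}
the integral being over the torus.

Choose an undirected spanning tree of maximal weight for $c$. Each of its edges $h$ is a heaviest edge across the cut that it defines. So $c_h\ge\kappa/K^2$, and $c_h\ge f_e$ whenever $h$ lies on the tree path between the ends of $e$. Use the differences $x_h\in(-\pi,\pi]$ along the tree as coordinates on the torus, which is a change of variables with unit Jacobian, and put $y_h=\sqrt{c_h}\,x_h$. Each $x_e$ and each $\omega_i$ is a signed sum of the $x_h$ along a tree path. Therefore
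\begin{equation}
 |x_e|\le\frac{C|y|}{\sqrt{\max(f_e,\kappa)}},\qquad
 |z\cdot\omega|\le\frac{C|y|}{\sqrt\kappa}.
\end{equation}
Since $\dv f=0$, we have $\sum_ef_ex_e=0$, and
\begin{equation}
 \sum_ef_e(e^{{\rm i}x_e}-1)=-G+R+{\rm i}B,
\end{equation}
with $G=\frac12\sum_ef_ex_e^2$ and $R,B$ real. Taylor's formula gives
\begin{gather*}
 \tfrac12|y|^2\le G\le C|y|^2,\\
 0\le R\le C|y|^4/\kappa,\qquad|B|\le C|y|^3/\sqrt\kappa .
\end{gather*}
Keeping only the tree edges in $\sum_ef_e(1-\cos x_e)$ shows that $G-R\ge2|y|^2/\pi^2$ on the whole domain.

Put $B'=B-z\cdot\omega$. At $s=1$, the real parts of the integrand in (\ref{fourier}) and of its $s$-derivative are
\[
 e^{R-G}\cos B',\qquad e^{R-G}\big[(R-G)\cos B'-B\sin B'\big].
\]
We use $e^R-1\le Re^R$, $1-\cos B'\le B'^2/2$ and $|\sin B'|\le|B'|$. The two expressions then differ from $e^{-G}$ and $-Ge^{-G}$, respectively, by at most
\begin{equation}
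 C\kappa^{-1}\big(1+|y|^8\big)\,e^{-2|y|^2/\pi^2}.
\end{equation}
Outside the domain of integration $|y|^2\ge\kappa/C$, so extending the Gaussian integrals to $\mathbb R^{K-1}$ costs at most $C/\kappa$ in the variables $y$. Since $\int e^{-G}\rd y\ge1/C$, all these errors are of relative size $O_K(1/\kappa)$.

Finally, $2G$ is the quadratic form of the Laplacian with weights $c$, grounded at $b$. By the matrix-tree theorem its determinant is $\tau(c)$. Hence $\int e^{-G}\rd^{K-1}\omega=[(2\pi)^{K-1}/\tau(c)]^{1/2}$, and $\int Ge^{-G}\rd^{K-1}\omega$ is $(K-1)/2$ times this value. This proves both parts of (\ref{llt}).

\end{document}
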